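\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\scal}[2]{\left(#1;#2\right)}

\begin{document}

\title{Almost conserved frequency cutoffs and growth of Sobolev norms
on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bambusi,
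Langella and Montalto that Sobolev norms grow at most like
$\langle t\rangle^\varepsilon$ when the Laplacian of a flat torus is
perturbed by a time dependent pseudo-differential operator of any order
less than two.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\im\partial_t\psi=H(t)\psi\,,\qquad H(t)=-\Delta_g+V(t)\,,
\end{equation}
on an arbitrary flat torus, with $V(t)$ self-adjoint and
pseudo-differential of order $m<2$. Bambusi, Langella and Montalto
\cite{BLM} showed that all Sobolev norms of the solutions are
$O(\langle t\rangle^\varepsilon)$. We prove their theorem, under the
same hypotheses, by an elementary argument.

For bounded potentials the estimate is due to Bourgain \cite{Bou}, with
extensions in \cite{Del,BM}. The proof in \cite{BLM} conjugates $H$ to a
resonant normal form by unitary groups with unbounded generators, which
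are controlled through the Egorov theorem of \cite{BGMR}. It then
invokes the structure theorem of \cite{BLMres}, a partition of $\Z^d$
into invariant blocks modelled on the geometric part of Nekhoroshev's
theorem, and ends by interpolation. The only other proof we know is that
of Bambusi and Langella \cite{BL} (see also \cite{BL2}), which carries
the same scheme over to steep integrable systems.

We work instead at one frequency scale $R$ at a time, and show that
the part of the propagator leading from $\{|\xi|\le R\}$ to
$\{|\xi|>2R\}$ has norm $O(R^{-p}|t|)$ for every $p$. There are three
steps. In Section \ref{sec.nf} we put the equation in normal form by a
finite sum of commutators. In Section \ref{sec.geo} we write down a
smooth frequency cutoff which commutes with every operator in normal
form. In Section \ref{sec.time} we combine the two into an almost
conserved cutoff, and sum over dyadic $R$.

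The main simplification is that a single formula,
\[
h(\xi)=\max_M\big(|\xi_{M^\perp}|^2+r_{\dim M}^2\big)\,,
\]
replaces the structure theorem. Here $M$ runs over the subspaces spanned
by short integer vectors, and $r_0\ll\dots\ll r_d\ll R$. A maximizing
$M$ contains every short vector $k$ resonant with $\xi$, for otherwise
$M+\R k$ would do better. So $h$, which is close to $|\xi|^2$, is
exactly conserved by resonant transitions, and no resonant zones or
blocks have to be constructed. The second simplification is that the
evolution is never conjugated. We therefore need neither Egorov's
theorem nor Sobolev bounds for auxiliary flows, and the symbolic
calculus reduces to one use of the mean value theorem. No result of the
papers above is assumed.

Several ideas are borrowed. The choice of scales and the smoothly cut
off homological equation are those of \cite{BLMnr,BLM}; see also
\cite{PS}. Widths increasing with the multiplicity of the resonance, and
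the volume bound in Lemma \ref{lem.h}, are classical in Nekhoroshev
theory \cite{Nek,Pos}. Applying a truncated formal change of variables
to the mollified indicator of a set adapted to the resonances is an idea
of De Roeck and Huveneers \cite{DH}, who used it for oscillator chains;
a quantum version is in \cite{BD}. Almost invariant subspaces were used
to bound energy growth by Nenciu \cite{Nen}, and frequency cutoffs with
dyadic summation by Bourgain \cite{Bou}. We have not seen the function
$h$ elsewhere, though maxima over rational subspaces are a familiar tool
in the geometry of numbers, for instance in \cite{EMM}.

\section{Main result}

After a linear change of variables, any flat torus is
$\T^d=\R^d/(2\pi\Z)^d$ with a constant metric $g$. We write
$\scal\xi\eta=\sum g^{AB}\xi_A\eta_B$, $|\xi|^2=\scal\xi\xi$ and
$\langle\xi\rangle^2=1+|\xi|^2$. Lengths, orthogonality and volumes in
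frequency space always refer to this scalar product. With
$e_\xi=e^{\im\xi\cdot x}$, $\xi\in\Z^d$, and $H_0=-\Delta_g$, one has
$H_0e_\xi=|\xi|^2e_\xi$. The $H^\sigma$ norm of
$\psi=\sum\hat\psi_\xi e_\xi$ is given by
$\|\psi\|_\sigma^2=\sum\langle\xi\rangle^{2\sigma}|\hat\psi_\xi|^2$, and
$\|\cdot\|$ is the operator norm on $L^2=H^0$. We let $P_R$ be the
orthogonal projection on the modes $|\xi|\le R$, and $Q_R=1-P_R$. A dot
denotes a time derivative.

\begin{definition}
We write $V\in C_b^\infty(\R;OPS^m_1)$ if $V(t)$ is the Weyl operator
\begin{equation}\label{weyl}
V(t)e_\xi=\sum_{k\in\Z^d}\hat v_k\big(t,\xi+\tfrac k2\big)\,e_{\xi+k}
\end{equation}
of a smooth symbol $v(t,x,\xi)=\sum_k\hat v_k(t,\xi)e^{\im k\cdot x}$
such that
$|\partial_t^j\partial_x^\beta\partial_\xi^\alpha v|\le
C_{j,\alpha,\beta}\langle\xi\rangle^{m-|\alpha|}$ on
$\R\times\T^d\times\R^d$, for all $j,\alpha,\beta$.
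\end{definition}

Integration by parts in $x$ gives, for all $j,\alpha,n$,
\begin{equation}\label{decay}
|\partial_t^j\partial_\xi^\alpha\hat v_k(t,\xi)|\le
C_{j,\alpha,n}\langle k\rangle^{-n}\langle\xi\rangle^{m-|\alpha|}\,.
\end{equation}
Since $\langle\xi+k\rangle\le\sqrt2\,\langle\xi\rangle\langle k\rangle$,
summing over $k$ shows that $V(t)$ and $\dot V(t)$ are bounded from
$H^\sigma$ to $H^{\sigma-m}$ for every $\sigma\in\R$, uniformly in $t$.

\begin{theorem}\label{main}
Let $V\in C_b^\infty(\R;OPS^m_1)$, $m<2$, with $V(t)$ self-adjoint for
all $t$. For every $\sigma\ge0$, $s\in\R$ and $\psi\in H^\sigma$,
equation \eqref{eq} has exactly one solution $\cU(\cdot,s)\psi$ in
$C(\R;H^\sigma)\cap C^1(\R;H^{\sigma-2})$ equal to $\psi$ at time $s$.
For $0<\varepsilon\le1$ and all $t,s\in\R$ it satisfies
\begin{equation}\label{growth}
\|\cU(t,s)\psi\|_\sigma\le
C_{\sigma,\varepsilon}\big(\|\psi\|_\sigma+|t-s|^\varepsilon\|\psi\|_0\big)\,.
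\end{equation}
In particular, for every $\varepsilon>0$ one has
$\|\cU(t,s)\psi\|_\sigma\le C'_{\sigma,\varepsilon}
\langle t-s\rangle^\varepsilon\|\psi\|_\sigma$.
\end{theorem}

A smooth time dependent electromagnetic potential, bounded with all its
derivatives, gives an example with $m=1$.

\section{Normal form at a fixed scale}\label{sec.nf}

\subsection{Statement of the result}

Increasing $m$ if necessary, we assume $1\le m<2$. Choose
$\delta,\kappa>0$ with
\begin{equation}\label{param}
\rho:=2\delta-m>0\,,\qquad \delta+d(d+1)\kappa<1\,.
\end{equation}
Then $\rho<\delta$ and $\kappa<\delta$. Let $R$ be a large parameter,
and put
\[
K=R^\kappa\,,\qquad L=R^\delta\,.
\]
The objects constructed below depend on $R$, and statements about them
are meant for all sufficiently large $R$. Constants never depend on $R$
or on time.

\begin{definition}
A family of operators
$B(t)e_\xi=\sum_{k\in\Z^d}b_k(t,\xi)e_{\xi+k}$ belongs to $\cA^\mu$ if
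its coefficients $b_k$ are smooth on $\R\times\R^d$, vanish for
$|k|>C\sqrt K$ with some constant $C$, and satisfy
\[
\sum_k\ \sup_{t,\xi}|\partial_t^j\partial_\xi^\alpha b_k(t,\xi)|
\le C_{j,\alpha}R^\mu L^{-|\alpha|}\qquad\forall j,\alpha\,.
\]
\end{definition}

The $\cA^\mu$ are vector spaces which increase with $\mu$. If
$B\in\cA^\mu$, then $\dot B\in\cA^\mu$ and $\|B(t)\|\le CR^\mu$, and
only steps $|k|\le K$ occur in $B$ once $R$ is large. Moreover (Lemma
\ref{lem.comm}),
\begin{equation}\label{comm}
[\cA^\mu,\cA^\nu]\subset\cA^{\mu+\nu-\delta+\kappa}\,.
\end{equation}
The commutator $[H_0,B]$ has coefficients $\omega_kb_k$, where
\[
\omega_k(\xi):=|\xi+k|^2-|\xi|^2=2\scal\xi k+|k|^2\,.
\]

\begin{definition}
An element $Z$ of some $\cA^\mu$ is \emph{in normal form} if its
coefficients $z_k(t,\xi)$ vanish whenever $|\omega_k(\xi)|>KL$.
\end{definition}

Take $\zeta\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac12,3]$,
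and split
\begin{equation}\label{split}
V=V^{\rm in}+V^{\rm out}+V^{\rm far}\,.
\end{equation}
Here $V^{\rm far}$ consists of the terms of \eqref{weyl} with
$|k|>\sqrt K$. The remaining terms are multiplied by
$\zeta(|\xi+\frac k2|/R)$ to give $V^{\rm in}$, and by
$1-\zeta(|\xi+\frac k2|/R)$ to give $V^{\rm out}$. By \eqref{decay},
$V^{\rm in}\in\cA^m$. Only this part has to be normalized, so we set
\[
\cL=-\im\partial_t+H_0+V^{\rm in}\,.
\]
Both $\cL$ and the elements of $\cA^\mu$ act on the space of finite sums
$\sum u_\xi(t)e_\xi$ with smooth $u_\xi$, and their commutators are
taken there. Given an integer $N\ge1$, we write
\[
\ad_GX=[G,X]\,,\qquad E_G=\sum_{j=0}^N\frac{\ad_G^{\,j}}{j!}\,.
\]
The generators $G$ will be taken in the decreasing sequence of vector
spaces
\[
\cG_n=\big\{G\in\cA^{m-n\rho-\delta-\kappa}\ :\
[H_0,G]\in\cA^{m-n\rho}\big\}\,,\qquad n\ge0\,.
\]
For $G\in\cG_n$, \eqref{comm} and $\rho<\delta$ give
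\begin{gather}
\ad_G\cA^\mu\subset\cA^{\mu-(n+1)\rho}\,,\label{ad1}\\
\ad_G\cL+[H_0,G]=\im\dot G+[G,V^{\rm in}]\in\cA^{m-(n+1)\rho}\,.
\label{ad2}
\end{gather}
Hence $\ad_G\cL\in\cA^{m-n\rho}$ and, if $j\ge1$ and $G_i\in\cG_{n_i}$,
\begin{equation}\label{ad3}
\ad_{G_1}\cdots\ad_{G_j}\cL\in\cA^{m-(n_1+\dots+n_j+j-1)\rho}\,.
\end{equation}

\begin{theorem}\label{thm.nf}
For every $N\ge1$ there are $G\in\cG_0$, an operator $Z$ in normal form
and $W\in\cA^{m-N\rho}$ such that
\begin{equation}\label{nf}
E_G\cL=-\im\partial_t+H_0+Z+W\,.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm.nf}}

Keeping $N$ fixed, we show by induction on $n$ that \eqref{nf} can be
achieved with $W\in\cA^{m-n\rho}$. For $n=0$ take $G=Z=0$ and
$W=V^{\rm in}$.

Assume this for $n$, and let $w_k$ be the coefficients of $W$. Fix
$\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and put
$f(y)=(1-\chi(y))/y$, $f(0)=0$. Define $Z'$ and $G'$ by the coefficients
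\[
z'_k=\chi\Big(\frac{\omega_k}{KL}\Big)w_k\,,\qquad
\gamma'_k=\frac1{KL}\,f\Big(\frac{\omega_k}{KL}\Big)w_k\,.
\]
Then $[H_0,G']=W-Z'$. The functions $\chi$ and $f$ are bounded with all
their derivatives, and for $|k|\le K$ their argument is affine in $\xi$
with gradient $O(1/L)$. Therefore $Z'\in\cA^{m-n\rho}$ is in normal
form, and $G'\in\cG_n$.

The difference $E_{G+G'}\cL-E_G\cL-\ad_{G'}\cL$ is a finite linear
combination of terms $\ad_{G_1}\cdots\ad_{G_j}\cL$ with $j\ge2$, where
each $G_i$ is $G$ or $G'$, and at least one is $G'$. By \eqref{ad3} it
lies in $\cA^{m-(n+1)\rho}$. Using \eqref{ad2} we get, modulo
$\cA^{m-(n+1)\rho}$,
\[
E_{G+G'}\cL\equiv E_G\cL-[H_0,G']=-\im\partial_t+H_0+(Z+Z')\,.
\]
Since $G+G'\in\cG_0$, this is the statement for $n+1$. \qed

\section{An invariant of the normal form operators}\label{sec.geo}

For a subspace $M\subset\R^d$, let $\xi=\xi_M+\xi_{M^\perp}$ be the
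orthogonal decomposition of $\xi$.

\begin{definition}
Let $\cM$ be the finite set of subspaces of $\R^d$, including $\{0\}$,
which are spanned by vectors $k\in\Z^d$ with $|k|\le K$. Put
\begin{equation}\label{h}
r_j=LK^{(d+1)j}\,,\qquad
h(\xi)=\max_{M\in\cM}\big(|\xi_{M^\perp}|^2+r_{\dim M}^2\big)\,,
\qquad\xi\in\R^d\,.
\end{equation}
\end{definition}

The function $h$ is continuous, and by \eqref{param}
\begin{equation}\label{h.size}
|\xi|^2\le h(\xi)\le|\xi|^2+r_d^2\,,\qquad r_d=o(R)\,.
\end{equation}

\begin{lemma}\label{lem.h}
If $\xi\in\R^d$ and $k\in\Z^d$ satisfy $|k|\le K$ and
$|\omega_k(\xi)|\le3KL$, then $h(\xi+k)=h(\xi)$.
\end{lemma}

\begin{proof}
Let $M$ attain the maximum in \eqref{h} at $\xi$, and let $j=\dim M$. It
suffices to show that $k\in M$. Indeed, in that case
$(\xi+k)_{M^\perp}=\xi_{M^\perp}$, so $h(\xi+k)\ge h(\xi)$. The opposite
inequality follows because the pair $(\xi+k,-k)$ satisfies the same
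hypotheses.

Suppose that $u:=k_{M^\perp}\ne0$. Comparing $M$ with its competitors
$\{0\}$ and $M+\R k$ gives, respectively,
\begin{equation}\label{compare}
|\xi_M|\le r_j\,,\qquad r_{j+1}^2-r_j^2\le\frac{\scal\xi u^2}{|u|^2}\,.
\end{equation}
Since $K\le L$, the hypotheses imply $|\scal\xi k|\le2KL$, and so
\[
|\scal\xi u|=|\scal\xi k-\scal{\xi_M}k|\le2KL+Kr_j\le3Kr_j\,.
\]
To bound $|u|$ from below, take a basis of $M$ made of integer vectors
of length at most $K$, append $k$, and complete to a basis of $\R^d$
with coordinate vectors, which also have length at most $K$ for large
$R$. The parallelepiped spanned by these integer vectors has volume at
least $c$, the covolume of $\Z^d$. By Gram--Schmidt its volume is at
most $K^{d-1}|u|$. Thus $|u|\ge cK^{1-d}$, and \eqref{compare} yields
\[
(K^{2d+2}-1)\,r_j^2\le9c^{-2}K^{2d}\,r_j^2\,,
\]
which is false for large $R$.
\end{proof}

Fix $\phi\in C_c^\infty(\R^d)$ with integral $1$ and support in
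$\{|\eta|\le1\}$, and define
\begin{equation}\label{a}
a(\xi)=\int\mathbf 1_{\{h\le(3R/2)^2\}}(\xi-L\eta)\,\phi(\eta)\,d\eta\,.
\end{equation}
We also write $a$ for the Fourier multiplier
$e_\xi\mapsto a(\xi)e_\xi$.

\begin{lemma}\label{lem.a}
One has $a\in\cA^0$, $a(\xi)=1$ for $|\xi|\le\frac54R$, and $a(\xi)=0$
for $|\xi|\ge\frac74R$. If $Z$ is in normal form, then $[Z,a]=0$.
\end{lemma}

\begin{proof}
Letting the derivatives of the convolution fall on $\phi$ gives
$|\partial^\alpha a|\le C_\alpha L^{-|\alpha|}$. The stated values of
$a$ follow from \eqref{h.size} and $L=o(R)$.

The coefficients of $[Z,a]$ are $z_k(t,\xi)\big(a(\xi)-a(\xi+k)\big)$.
If $z_k(t,\xi)\ne0$, then $|k|\le K$ and $|\omega_k(\xi)|\le KL$, so
$|\omega_k(\xi-L\eta)|\le3KL$ for all $|\eta|\le1$. By Lemma
\ref{lem.h}, the integrands in \eqref{a} at $\xi$ and at $\xi+k$
coincide.
\end{proof}

\section{Evolution of Sobolev norms}\label{sec.time}

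We first correct $a$ into an almost conserved operator. The correction
only involves the modes in the range of $\Pi:=P_{2R}-P_R$.

\begin{proposition}\label{prop.A}
For every $p>0$ there is $A\in\cA^0$ such that, for all $t$,
\begin{equation}\label{A}
A=P_R+\Pi A\Pi\,,\qquad \big\|\dot A+\im[H,A]\big\|\le C_pR^{-p}\,.
\end{equation}
\end{proposition}

\begin{proof}
Choose $N$ with $m-N\rho\le-p$, take $G,Z,W$ from Theorem \ref{thm.nf},
and set
\[
A=E_{-G}\,a\,.
\]
By \eqref{ad1}, $A\in\cA^0$. By Lemma \ref{lem.a}, $a=P_R+\Pi a\Pi$, and
every nonzero matrix element of $[G,a]$ joins two frequencies within
distance $K$ of the shell $\{\frac54R\le|\xi|\le\frac74R\}$. Each
further commutator with $G$ adds at most $K$ to this distance. Since
$NK<R/4$ for large $R$, the first part of \eqref{A} follows.

For the second part we treat the three terms of \eqref{split} in turn.
By the Leibniz rule (Lemma \ref{lem.lie}),
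\[
[\cL,A]=\sum_{i+j\le N}\frac{(-\ad_G)^i}{i!}
\Big[\frac{\ad_G^{\,j}\cL}{j!}\,,\,a\Big]\,.
\]
The same sum over all $0\le i,j\le N$ equals $E_{-G}[E_G\cL,a]$. The
added terms have $i+j>N$, hence $j\ge1$. By \eqref{ad3}, \eqref{comm}
and \eqref{ad1} they lie in $\cA^{m-(i+j-1)\rho}\subset\cA^{m-N\rho}$.
Now $a$ commutes with $\partial_t$, $H_0$ and $Z$, so \eqref{nf} gives
$E_{-G}[E_G\cL,a]=E_{-G}[W,a]\in\cA^{m-N\rho}$. Therefore
\[
\dot A+\im[H_0+V^{\rm in},A]=\im[\cL,A]\in\cA^{-p}\,.
\]

A nonzero matrix element of $V^{\rm out}$ joins two frequencies at
distance at most $\sqrt K\le R$, whose midpoint has length less than
$R/2$ or greater than $3R$. So both lie in $\{|\xi|\le R\}$ or both lie
in $\{|\xi|>2R\}$. By the first part of \eqref{A},
$[V^{\rm out},A]=0$.

Finally, $A=P_{2R}AP_{2R}$ and $\|A\|\le C$. Hence, by \eqref{decay},
\[
\|[V^{\rm far},A]\|\le
C\big(\|V^{\rm far}P_{2R}\|+\|P_{2R}V^{\rm far}\|\big)
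\le C_n\sum_{|k|>R^{\kappa/2}}\langle k\rangle^{-n}(R+|k|)^m\,,
\]
which is $O(R^{-p})$ if $n$ is large enough.
\end{proof}

So as not to presuppose the existence of solutions, we estimate the
Galerkin approximations. For $S>0$ let $\cU_S(t,s)$ be the unitary
propagator on $L^2$ of the finite rank, self-adjoint family
$H_S(t)=P_SH(t)P_S$.

\begin{lemma}\label{lem.leak}
For every $p>0$ there are $C_p$ and $R_p\ge1$ such that, for all
$R\ge R_p$, $S>0$ and $t,s\in\R$,
\begin{equation}\label{leak}
\|Q_{2R}\,\cU_S(t,s)P_R\|\le C_pR^{-p}|t-s|\,.
\end{equation}
\end{lemma}

\begin{proof}
If $S<2R$, then $\cU_S$ commutes with $Q_{2R}$ and the left hand side
vanishes. If $S\ge2R$, then $A=P_SAP_S$, and so
\[
\frac d{dt}\big(\cU_S(s,t)A(t)\,\cU_S(t,s)\big)
=\cU_S(s,t)P_S\big(\dot A+\im[H,A]\big)P_S\,\cU_S(t,s)\,.
\]
Integrating and using unitarity, we get
\[
\|A(t)\,\cU_S(t,s)-\cU_S(t,s)A(s)\|\le C_pR^{-p}|t-s|\,.
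\]
Multiply this operator by $Q_{2R}$ on the left and by $P_R$ on the
right. Since $Q_{2R}A(t)=0$ and $A(s)P_R=P_R$, we obtain \eqref{leak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{growth} for $\cU_S$, uniformly in $S$. For $\sigma=0$ it
follows from unitarity. Let $\sigma>0$ and $0<\varepsilon\le1$, and take
$p=(\sigma+1)/\varepsilon$. The left hand side of \eqref{leak} is at
most $1$, hence at most its own $\varepsilon$-th power. Writing
$\psi=Q_R\psi+P_R\psi$, we find
\begin{equation}\label{tail}
\|Q_{2R}\,\cU_S(t,s)\psi\|_0\le
\|Q_R\psi\|_0+CR^{-\sigma-1}|t-s|^\varepsilon\|\psi\|_0\,,
\qquad R\ge R_p\,.
\end{equation}
For any fixed $R_*\ge1$, summing a geometric series for each Fourier
mode shows that $\|u\|_\sigma^2$ is equivalent to
\[
\|u\|_0^2+\sum_{R\in\{R_*,\,2R_*,\,4R_*,\dots\}}R^{2\sigma}\|Q_Ru\|_0^2\,.
\]
We square \eqref{tail}, multiply by $R^{2\sigma}$ and sum over
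$R=R_p,2R_p,4R_p,\dots$ Together with conservation of the $L^2$ norm,
this gives
\begin{equation}\label{growthS}
\|\cU_S(t,s)\psi\|_\sigma\le
C_{\sigma,\varepsilon}\big(\|\psi\|_\sigma+|t-s|^\varepsilon\|\psi\|_0\big)\,,
\end{equation}
with a constant independent of $S$. Existence, uniqueness and
\eqref{growth} follow on letting $S\to\infty$. This routine step is
written out in Appendix \ref{app.limit}.
\end{proof}

\appendix

\section{Commutators}

\begin{lemma}\label{lem.comm}
If $B\in\cA^\mu$ and $B'\in\cA^\nu$, then
$[B,B']\in\cA^{\mu+\nu-\delta+\kappa}$.
\end{lemma}

\begin{proof}
Omitting $t$, the coefficient of index $q$ of $[B,B']$ is
\[
\sum_{k+l=q}\Big(\big(b_k(\xi+l)-b_k(\xi)\big)b'_l(\xi)
-b_k(\xi)\big(b'_l(\xi+k)-b'_l(\xi)\big)\Big)\,.
\]
Only indices $k,l,q=O(\sqrt K)$ contribute. By the mean value theorem,
the bound for each of the two differences, and for each of their
derivatives, gains a factor $CK/L=CR^{\kappa-\delta}$. The product rule
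and summation over $k$ and $l$ give the claim.
\end{proof}

\begin{lemma}\label{lem.lie}
Let $G,X,Y$ be elements of an associative algebra, and let $T=\ad_G$.
Then for every $n\ge0$
\[
\Big[X,\frac{(-T)^nY}{n!}\Big]
=\sum_{i+j=n}\frac{(-T)^i}{i!}\Big[\frac{T^jX}{j!}\,,\,Y\Big]\,.
\]
\end{lemma}

\begin{proof}
The Jacobi identity reads $[X,-TY]=-T[X,Y]+[TX,Y]$. Applying it $n$
times gives
$[X,(-T)^nY]=\sum_{i+j=n}\binom ni(-T)^i[T^jX,Y]$.
\end{proof}

\section{Removal of the Galerkin truncation}\label{app.limit}

Let first $\psi\in C^\infty(\T^d)$. By \eqref{growthS}, the functions
$\psi_S(t)=\cU_S(t,s)\psi$, $S\in\N$, are bounded in every $H^\sigma$ on
bounded time intervals, uniformly in $S$. So are their derivatives
$-\im H_S\psi_S$. By the Rellich and Arzel\`a--Ascoli theorems, a
subsequence converges in every $H^\sigma$, locally uniformly in $t$.
Passing to the limit in
$\psi_S(t)=\psi-\im\int_s^tH_S(\tau)\psi_S(\tau)\,d\tau$, we obtain a
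smooth global solution of \eqref{eq} which satisfies \eqref{growth}.

Next let $u\in C(\R;L^2)\cap C^1(\R;H^{-2})$ be a solution with
$u(s)=0$. By symmetry of $H(t)$, the $L^2$ scalar product of $u(t)$ with
any smooth solution is constant in time, hence zero. We have just seen
that a smooth solution can be prescribed to equal any $e_\xi$ at any
given time. Thus $u=0$, and solutions are unique.

In particular the solution depends linearly on a smooth datum. Given
$\psi\in H^\sigma$, estimate \eqref{growth} then shows that the
solutions with data $P_n\psi$ converge in $H^\sigma$ as $n\to\infty$,
locally uniformly in $t$. By the equation, their time derivatives
converge in $H^{\sigma-2}$. The limit is the required solution, and it
satisfies \eqref{growth}.

\end{document}
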